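\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Non-persistence of two-soliton breathers in nonlinear Schr\"odinger equations: rigidity of the cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

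\begin{abstract}
We study whether the Satsuma--Yajima breathers of the focusing cubic Schr\"odinger equation on the line survive a perturbation of the nonlinearity. We prove that every two-soliton breather is destroyed by every nontrivial polynomial perturbation. It cannot be continued as a breather, nor as a solution which merely stays uniformly localized for all time. No genericity or Fermi golden rule assumption is made. The same holds for almost every bound state of three or more solitons.

As a consequence, for every analytic non-cubic nonlinearity with focusing cubic part, a small solution which stays exponentially localized at its natural scale and carries at most two solitons is a solitary wave. The proof rests on an asymptotic formula for the exponentially small high harmonics of a Melnikov function. Its constant is independent of the breather, and we show that it never vanishes.
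\end{abstract}

\section{Introduction}

This paper deals with Schr\"odinger equations of the form
\begin{equation}\label{eq:nls}
iu_t+u_{xx}+f(|u|^2)u=0,\qquad (x,t)\in\RR^2,
\end{equation}
where $f$ is real, $f(0)=0$ and $f'(0)=2$. A \emph{breather} is a spatially localized solution such that $u(x,t+T)=e^{i\gamma}u(x,t)$ for some $T>0$ and $\gamma\in\RR$, and whose modulus does depend on time.

For $f(s)=2s$ the equation is integrable \cite{ZS} and has bound states, formed by $N$ solitons at rest. Those with $N=2$ are the breathers of Satsuma and Yajima \cite{SY}. By scaling, they exist with arbitrarily small amplitude. For any other $f$, small solutions are described to first order by the cubic equation. Indeed, if $f(s)=2s+f_ds^d+\OO(s^{d+1})$ with $d\ge2$ and $f_d\neq0$, the scaling $u(x,t)=\delta q(\delta x,\delta^2t)$ leads to
\begin{equation}\label{eq:pert}
iq_t+q_{xx}+2|q|^2q+\nu h(|q|^2)q=0,
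\end{equation}
with $\nu=\delta^{2d-2}$ and $h(s)=f_ds^d+\OO(\delta^2)$. Thus one is led to ask whether the breathers of the cubic equation persist for $\nu\ne0$, or whether they characterize the cubic nonlinearity.

They are expected to radiate, because infinitely many of their harmonics lie in the continuous spectrum. Each of these harmonics gives a Melnikov integral which has to vanish if the breather persists. The difficulty is to prove that these integrals do not all vanish. They depend on the perturbation and on the shape of the breather, they have no evident sign, and they are all zero when $h$ is linear.

We solve this problem for two-soliton breathers. The results are the following.
\begin{itemize}
\item If $h$ is any polynomial of degree at least two, no two-soliton breather persists. This is true even if the perturbed solutions are only required to stay uniformly localized, so that quasi-periodic or chaotic continuations are also excluded (Theorem \ref{th:two}).
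\item For $N\geq3$, almost no $N$-soliton bound state persists (Theorem \ref{th:many}).
\item If $f$ is analytic and $f(s)\not\equiv 2s$, the small, uniformly localized solutions of \eqref{eq:nls} which carry at most two solitons are solitary waves (Theorem \ref{th:liouville}).
\end{itemize}
We do not prove non-persistence for \emph{every} bound state with $N\ge3$. The exceptional set in Theorem \ref{th:many} contains those whose modulus is periodic in time, and for them the question remains open.

\subsection{Historical remarks}

Three lines of work are related to this paper.

The first one concerns the Klein--Gordon equation. Denzler \cite{De} and Birnir, McKean and Weinstein \cite{BMW} proved, by means of Melnikov conditions, that the family of sine-Gordon breathers does not persist under analytic perturbations other than rescalings. Theorem \ref{th:two} is a Schr\"odinger counterpart of these results. It applies to each individual breather, whereas they deal with families. For small breathers the obstruction is exponentially small. This was found formally by Segur and Kruskal \cite{SK}, and non-existence of small single-bump breathers was proved for generic odd analytic nonlinearities in \cite{GGSZ}. See also \cite{KoMa}.

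The second one is the perturbation theory of the inverse scattering transform, which goes back to Kaup \cite{Ka} and is surveyed in \cite{KM}. It was used rigorously in the defocusing case by Deift and Zhou \cite{DZ}. We take from this theory the evolution equation \eqref{eq:b} for the scattering data. The effect of a perturbation of the nonlinearity on bound states has been studied formally and numerically, for instance in \cite{BMA,YKM}. That resonance with the continuous spectrum destroys periodic and quasi-periodic solutions, \emph{provided} a non-degeneracy condition holds, was shown in a general setting by Sigal \cite{Si}.

The third one consists of rigorous results for non-integrable Schr\"odinger equations. Alejo and Corcho \cite{AC} exclude breathers by virial identities, under conditions on the energy and the nonlinearity. Martel \cite{M1,M2} and Rialland \cite{R1,R2} proved asymptotic stability of small solitary waves for the cubic--quintic equation and for classes of near-cubic equations. This excludes breathers which are sufficiently close to one solitary wave, and so it does not apply to a given two-soliton breather as $\nu\to0$. Theorem \ref{th:liouville} is a Liouville theorem in the sense of Martel and Merle \cite{MaMe}. Its one-soliton case follows their compactness scheme and uses an operator identity from \cite{CGNT,M1}. As far as we know, non-persistence of all the Satsuma--Yajima breathers had not been proved before, even for the quintic perturbation.

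The paper is organized in the following way. Section \ref{sec:main} contains the hypotheses and the main results, and Section \ref{sec:heur} explains the ideas of the proof. In Section \ref{sec:descr} we deduce the main theorems from several partial results, which are proved in Sections \ref{sec:res}--\ref{sec:small}.

\section{Notation and main results}\label{sec:main}

\subsection{Notation and hypotheses}

We set $\Sigma=\{q\in H^1(\RR);\ xq\in L^2\}\subset L^1\cap L^\infty$. Unless otherwise stated, solutions are global and belong to $C(\RR;\Sigma)$. We use the standard local theory of the Cauchy problem \cite{Ca}.

\subsubsection{The unperturbed equation}\label{sec:unpert}

The facts collected here are classical \cite{ZS,Hi,FT,Ne}. For $q\in L^1(\RR)$, the Zakharov--Shabat system
\begin{equation}\label{eq:ZS}
\phi_x=U\phi,\qquad U=\begin{pmatrix}-ik/2&q\\-\bar q&ik/2\end{pmatrix},\qquad k\in\RR,
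\end{equation}
has Jost solutions $\phi\sim(e^{-ikx/2},0)$ as $x\to-\infty$, and $\psi\sim(e^{-ikx/2},0)$, $\psi^*\sim(0,e^{ikx/2})$ as $x\to+\infty$. We write $\phi=a\psi+b\psi^*$, so that $|a|^2+|b|^2=1$. The functions $\phi$, $\psi^*$ and $a$ extend analytically to $\Im k>0$, and $a\to1$ at infinity. All these objects depend continuously on $q\in L^1$, and for $a$ the continuity is uniform in $\Im k\geq0$. We call \emph{number of solitons} of $q$ the number of zeros of $a$ in $\Im k>0$, counted with multiplicity. It is invariant under scalings, translations and Galilean transformations.

Given $0<\kk_1<\dots<\kk_N$ and $c_1,\dots,c_N\in\CC\setminus\{0\}$, let
\[
e_j=c_je^{-\kk_jx+i\kk_j^2t},\qquad \wt e_j=\bar c_je^{-\kk_jx-i\kk_j^2t}
\]
and, summing over subsets $I,J$ of $\{1,\dots,N\}$,
\begin{equation}\label{eq:tau}
\tau_l=\sum_{|I|-|J|=l}\frac{\Delta(I)^2\Delta(J)^2}{\prod_{i\in I,\,j\in J}(\kk_i+\kk_j)^2}\prod_{i\in I}e_i\prod_{j\in J}\wt e_j,
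\qquad \Delta(I)=\prod_{\substack{i,i'\in I\\ i<i'}}(\kk_i-\kk_{i'}).
\end{equation}
The \emph{$N$-soliton bound state} with these parameters is $q=\tau_1/\tau_0$. We put $r=\tau_{-1}/\tau_0$ and $\rho=qr$. For real $(x,t)$ one has $\tau_0\geq1$ and $r=\bar q$. The cubic equation follows from the bilinear identities
\begin{gather}
\tau_1\tau_{-1}=\tau_0\pa_x^2\tau_0-(\pa_x\tau_0)^2,\label{eq:bil1}\\
\pm i(\tau_0\pa_t\tau_{\pm1}-\tau_{\pm1}\pa_t\tau_0)+\tau_0\pa_x^2\tau_{\pm1}-2\pa_x\tau_0\,\pa_x\tau_{\pm1}+\tau_{\pm1}\pa_x^2\tau_0=0.\label{eq:bil2}
\end{gather}
The parameters are determined by $q(\cdot,0)$. Moreover $\|q\|_{L^2}^2=2\sum\kk_j$, $|q|$ is bounded in terms of the $\kk_j$, $b=0$ and $a=\prod(k-i\kk_j)/(k+i\kk_j)$. Conversely, a potential for which $b=0$ and the zeros of $a$ are simple and imaginary is of this form. The Jost solution $\psi$ is
\begin{equation}\label{eq:jost}
\psi=e^{-ikx/2}(m_1,m_2),\qquad m_1=\tau_0^{[k]}/\tau_0,\qquad m_2=\tau_{-1}^{[k]}/\tau_0,
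\end{equation}
where $\tau_l^{[k]}$ is obtained from \eqref{eq:tau} by replacing $e_j$ by $(ik-\kk_j)e_j$ and $\wt e_j$ by $\wt e_j/(ik+\kk_j)$.

For $N=2$, $q$ is a breather with frequency $\Omega=\kk_2^2-\kk_1^2$. We do not assume that it is even in $x$.

\subsubsection{Hypotheses on the perturbation}

\begin{description}
\item[HP1] $h(s)=h_ds^d+\dots+h_0$ is a real polynomial with $d\geq2$ and $h_d\neq0$.
\end{description}
We say that a bound state $q$ \emph{persists} if the following holds.
\begin{description}
\item[HP2] There are real numbers $\nu_n\to0$, $\nu_n\neq0$, smooth real functions $h^n\to h$ in $C^2_{\mathrm{loc}}[0,\infty)$, and solutions $q_n$ of \eqref{eq:pert} with $(\nu,h)=(\nu_n,h^n)$, which satisfy one of these two conditions.
\begin{description}
\item[HP2.1] $q_n(\cdot,0)\to q(\cdot,0)$ in $L^2$, and $|q_n(x,t)|\leq K(1+|x|)^{-4}$ for some $K$ independent of $n$, $x$ and $t$.
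\item[HP2.2] $q_n(\cdot,0)\to q(\cdot,0)$ in $\Sigma$, and $q_n(x,t+T_n)=e^{i\gamma_n}q_n(x,t)$ for a bounded sequence $T_n>0$.
\end{description}
\end{description}

\subsubsection{Hypotheses on small solutions}

For a nonzero solution $u$ of \eqref{eq:nls} we write $\delta=\|u\|_{L^2}^2$. Solitons with this mass have height of order $\delta$ and width of order $1/\delta$. Given $K\geq1$, we consider the following conditions.
\begin{description}
\item[HP3] For some function $X:\RR\to\RR$ and all $(x,t)\in\RR^2$,
\[
|u(x,t)|\leq K\delta e^{-\delta|x-X(t)|/K}.
\]
\item[HP4] One of these two conditions is satisfied.
\begin{description}
\item[HP4.1] The number of solitons of $u(\cdot,0)$ is at most two.
\item[HP4.2] $u(x,t+T)=e^{i\gamma}u(x,t)$, with $0<\delta^2T\leq T_*:=8\pi(1+\sqrt2)^2$.
\end{description}
\end{description}

\subsection{Main results}

\begin{theorem}\label{th:two}
Under Hypothesis \textbf{HP1}, no two-soliton bound state persists.
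\end{theorem}

\begin{theorem}\label{th:many}
Assume \textbf{HP1}. Let $N\geq3$ and let $\kk_1^2,\dots,\kk_N^2$ be rationally independent. Then the values of $(|c_1|,\dots,|c_N|)$ for which a bound state with these parameters persists lie in the zero set of a nonzero real-analytic function on $(0,\infty)^N$. In particular, the parameters of the persistent bound states form a set of measure zero.
\end{theorem}

\begin{theorem}\label{th:liouville}
Let $f$ be smooth, with $f(s)=2s+f_ds^d+\OO(s^{d+1})$ for some $d\geq2$ and $f_d\neq0$. For every $K\geq1$ there exists $\delta_0>0$ such that every solution of \eqref{eq:nls} with $0<\delta<\delta_0$ which satisfies \textbf{HP3} and \textbf{HP4} is a solitary wave. That is,
\[
u(x,t)=e^{i(vx/2+\omega t+\theta)}Q(x-vt-x_*)
\]
for some real constants $v,\omega,\theta,x_*$ and some positive function $Q$.
\end{theorem}

The rescalings of a two-soliton breather satisfy \textbf{HP3} with a fixed $K$, and also \textbf{HP4.1}. Hence we obtain the following characterization.

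\begin{corollary}
Let $f$ be real-analytic, with $f(0)=0$ and $f'(0)=2$. Equation \eqref{eq:nls} has breathers of arbitrarily small mass which satisfy \textbf{HP3}, with a common $K$, and \textbf{HP4} if and only if $f(s)\equiv2s$.
\end{corollary}

\subsubsection{Comments and an example}

\begin{itemize}
\item The condition $d\geq2$ is sharp. If $h(s)=h_0+h_1s$, a change of phase and amplitude reduces \eqref{eq:pert} to the cubic equation.
\item The localization in \textbf{HP3} is a true restriction. Theorem \ref{th:liouville} says nothing about solutions made of bumps at distances much larger than $1/\delta$, or whose tails decay on a much longer scale.
\item The best known breather has initial datum $2\sech x$. It has $\kk_1=1$, $\kk_2=3$, mass $8$ and period $\pi/4$, so it also satisfies \textbf{HP4.2}. In this case $\tau_0$ is proportional to $e^{-4x}(\cosh4x+4\cosh2x+3\cos8t)$. Theorem \ref{th:asym} below shows that its $\ell$-th Melnikov coefficient has exact order $\ell^{\,d-3/2}3^{-\ell}$.
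\end{itemize}

\section{Heuristic ideas of the proof}\label{sec:heur}

Along a solution of \eqref{eq:pert}, the coefficient $b(k)$ behaves as an oscillator of frequency $k^2$ driven by a force of size $\nu$. If the solution does not radiate, this force cannot contain the frequency $k^2$. Letting $\nu\to0$, we obtain one Melnikov condition for each harmonic of the breather which lies in the continuous spectrum.

We look at the high harmonics. They are exponentially small, and their size is dictated by the nearest complex singularity and by the most singular monomial of $h$. This is the usual mechanism for Melnikov integrals with fast forcing \cite{DS,BFGS}. In our case the singularities form a curve $t=-i\sigma(x)$, and we show that $\sigma$ has a unique minimum $x_0$, which is non-degenerate.

The main contribution comes from the region $|x-x_0|\sim k^{-1}$, $|t+i\sigma(x_0)|\sim k^{-2}$. There all the breathers look like the same rational solution of the complexified cubic equation. Hence the parameters of the breather drop out, and we are left with one rational number $I_d$ for each degree. It is given by a sum whose terms have different signs. We prove that it is positive by integrating by parts and using generating functions.

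\section{Description of the proofs of Theorems \ref{th:two}, \ref{th:many} and \ref{th:liouville}}\label{sec:descr}

\subsection{The Melnikov coefficients}

For a bound state $q$ and $k>0$ we define
\begin{equation}\label{eq:W}
W(k,t)=\int_\RR h(\rho)\,(qm_2^2-rm_1^2)\,e^{-ikx}\,dx,\qquad
\MM(k)=\lim_{L\to\infty}\frac1L\int_0^Le^{-ik^2t}W(k,t)\,dt.
\end{equation}
The function $W$ depends on $t$ only through the angles $\theta_j=\arg c_j+\kk_j^2t$, and it is smooth in $(k,\theta)$. So it has a rapidly convergent Fourier series $\sum_{\mathbf n\in\ZZ^N}W_{\mathbf n}(k)e^{i\mathbf n\cdot\theta}$, and the limit exists.

\begin{theorem}\label{th:res}
If a bound state persists, then $\MM(k)=0$ for all $k>0$.
\end{theorem}

This is proved in Section \ref{sec:res}.

\subsection{The asymptotic formula}

For $N=2$, the function $e^{i\kk_1^2t}W(k,t)$ has period $2\pi/\Omega$. Thus the relevant values of $k$ are
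\[
k_\ell=\sqrt{\ell\,\Omega-\kk_1^2},\qquad \ell\in\ZZ,\quad \ell\,\Omega>\kk_1^2 .
\]
A translation of time, which does not change $|\MM|$, allows us to assume that $c_1\bar c_2<0$.

Let $Z$ be a standard real Gaussian variable. If $F(y,w)$ is a polynomial in $y$, $w$ and $1/w$, we set
\[
\langle F\rangle=\EE\Res_{w=0}\,e^wF(1+iZ,w).
\]
We define
\begin{equation}\label{eq:Id}
R=\frac{w+y^2}{w^2},\qquad P=(w+y^2+y)^2+(w+y^2)(w-y-1)^2,\qquad I_d=\left\langle \frac{R^dP}{w^3}\right\rangle.
\end{equation}

\begin{theorem}\label{th:asym}
Assume \textbf{HP1}, $N=2$ and $c_1\bar c_2<0$. There exist $x_0\in\RR$, $\sigma_0>0$ and $\Gamma\in\CC\setminus\{0\}$, which depend only on the breather, such that for $k=k_\ell$ and $\ell\to\infty$,
\[
\MM(k)=-\sqrt{\frac{2\pi}{e}}\;\Omega\,\Gamma\,h_d\,k^{2d-3}e^{-\sigma_0k^2-ikx_0}\big(I_d+o(1)\big).
\]
\end{theorem}

\begin{proposition}\label{pr:pos}
$I_d>0$ for every $d\geq2$.
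\end{proposition}

\begin{proposition}\label{pr:many}
Assume \textbf{HP1} and fix $\kk_1<\dots<\kk_N$, with $N\geq2$. There exists $\ell$ such that, for $\mathbf n=(-1-\ell,\ell,0,\dots,0)$, the coefficient $W_{\mathbf n}(k_\ell)$ is a nonzero real-analytic function of $(|c_1|,\dots,|c_N|)$.
\end{proposition}

These three results are proved in Sections \ref{sec:asym}, \ref{sec:pos} and \ref{sec:many}.

\begin{proof}[Proof of Theorems \ref{th:two} and \ref{th:many}]
If $N=2$, Theorem \ref{th:asym} and Proposition \ref{pr:pos} give $\MM(k_\ell)\neq0$ for large $\ell$. If $N\geq3$ and the $\kk_j^2$ are rationally independent, then $|\MM(k_\ell)|=|W_{\mathbf n}(k_\ell)|$, with $\mathbf n$ as in Proposition \ref{pr:many}. In both cases Theorem \ref{th:res} gives the result.
\end{proof}

\subsection{Small solutions}

We consider a sequence of solutions $q_n$ of \eqref{eq:pert}, with $\nu_n\to0$, $h^n\to h$ in $C^2_{\mathrm{loc}}$ and $h^n(0)=0$, such that for some $K_1$ and all $t$,
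\begin{equation}\label{eq:norm}
|q_n(x,t)|\leq K_1e^{-|x|/K_1},\qquad \int|q_n|^2dx=1,\qquad\int x|q_n|^2dx=0.
\end{equation}

\begin{proposition}\label{pr:limit}
For any sequence $t_n$, a subsequence of $q_n(\cdot,\cdot+t_n)$ converges in $C_{\mathrm{loc}}(\RR;L^1\cap L^2)$ to a bound state.
\end{proposition}

\begin{proposition}\label{pr:one}
If $q_n(\cdot,0)$ converges in $L^2$ to a bound state with $N=1$, then $q_n$ is a solitary wave for large $n$.
\end{proposition}

Both propositions are proved in Section \ref{sec:small}.

\begin{proof}[Proof of Theorem \ref{th:liouville}]
Suppose that $u_n$ are counterexamples with masses $\delta_n\to0$. The functions $q_n(x,t)=\delta_n^{-1}u_n(x/\delta_n,t/\delta_n^2)$ have mass one and solve \eqref{eq:pert} with $\nu_n=\delta_n^{2d-2}$ and $h^n\to f_ds^d$. By conservation of momentum, $\int x|q_n|^2dx$ is an affine function of $t$. By \textbf{HP3}, its distance to the rescaled point $X$ is bounded in terms of $K$. Hence \eqref{eq:norm} holds after a translation and a Galilean transformation. Under \textbf{HP4.2} the translation suffices.

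By Proposition \ref{pr:limit}, a subsequence converges to an $N$-soliton bound state $q$. Under \textbf{HP4.1}, Hurwitz's theorem applied to $a$ gives $N\leq2$.

Under \textbf{HP4.2}, we replace the rescaled periods by multiples lying in $[T_*/2,T_*]$. In the limit, $q(x,t+T)=e^{i\gamma}q(x,t)$ with $0<T\leq T_*$. Therefore $\kk_j^2T\equiv\gamma$ modulo $2\pi$ for all $j$. If $N\geq3$, this implies $\kk_2^2>2\pi/T$ and $\kk_3^2>4\pi/T$. Then
\[
1=2\sum\kk_j>2(1+\sqrt2)\sqrt{2\pi/T}\geq1,
\]
which is absurd. So $N\leq2$ also in this case.

Theorem \ref{th:two} excludes $N=2$, and Proposition \ref{pr:one} excludes $N=1$.
\end{proof}

\section{The Melnikov condition: proof of Theorem \ref{th:res}}\label{sec:res}

For a solution $q$ of \eqref{eq:pert} we put
\[
M(k,t)=\int_\RR h(|q|^2)\,(\bar q\psi_1\phi_1-q\psi_2\phi_2)\,dx .
\]
For a bound state, $\phi=a\psi$, and hence $M=-aW$.

\begin{lemma}\label{lem:b}
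Every solution of \eqref{eq:pert} satisfies, for $k\in\RR$,
\begin{equation}\label{eq:b}
\pa_t\big(e^{-ik^2t}b(k,t)\big)=i\nu e^{-ik^2t}M(k,t).
\end{equation}
If $|q|\leq K(1+|x|)^{-4}$, then $b$, $M$ and their first two derivatives in $k$ are bounded by a constant which depends only on $K$ and $\sup_{[0,K^2]}|h|$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:b} is well known \cite{Ka,KM}, and we recall its proof. On compact time intervals, $q$ is a limit in $\Sigma$ of Schwartz solutions, and the integrated form of \eqref{eq:b} is stable under such limits. So we assume that $q$ is Schwartz. With $g=\nu h(|q|^2)$ and
\[
V=\begin{pmatrix}-ik^2/2+i|q|^2&kq+iq_x\\-k\bar q+i\bar q_x&ik^2/2-i|q|^2\end{pmatrix},\qquad
G=ig\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},
\]
equation \eqref{eq:pert} reads $U_t-V_x+[U,V]=G$. Therefore $\xi=\phi_t-V\phi-\frac{ik^2}2\phi$ satisfies $\xi_x=U\xi+G\phi$. It tends to $0$ at $-\infty$, and it is asymptotic to $a_t\psi+(b_t-ik^2b)\psi^*$ at $+\infty$. Integrating $\pa_x\det(\psi,\xi)=\det(\psi,G\phi)$ we get \eqref{eq:b}.

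For the bounds, note that $(e^{ikx/2}\phi_1,e^{-ikx/2}\phi_2)$, and the analogous vector for $\psi$, solve Volterra equations with coefficients $qe^{ikx}$ and $-\bar qe^{-ikx}$. By Gronwall's lemma, these vectors and their first two derivatives in $k$ are bounded, uniformly in $x$, in terms of $\int(1+x^2)|q|\,dx$. The bounds for $b$ and $M$ follow.
\end{proof}

Let $q_n$ be as in \textbf{HP2}, and let $b_n$, $M_n$ be the corresponding functions. For each $t$, $q_n(\cdot,t)$ is bounded and tends to $q(\cdot,t)$ in $L^1$. Under \textbf{HP2.1} this follows from Gronwall's lemma in $L^2$ and the pointwise bound. Under \textbf{HP2.2} it follows from continuous dependence in $\Sigma$. Both arguments are locally uniform in $t$. Hence $M_n\to-aW$ locally uniformly in $(k,t)$.

\paragraph{Case HP2.1.} Take $\chi\in C_c^\infty(0,\infty)$. By Lemma \ref{lem:b} and two integrations by parts,
\[
\left|\int\chi e^{-ik^2t}b_n\,dk\right|+\left|\int\chi e^{-ik^2t}M_n\,dk\right|\leq\frac{C}{1+t^2},
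\]
with $C$ independent of $n$. We multiply \eqref{eq:b} by $\chi$ and integrate first in $k$ and then in $t$. Since $\nu_n\neq0$,
\[
\int_\RR\int\chi e^{-ik^2t}M_n\,dk\,dt=0 .
\]
By dominated convergence, the same holds with $aW$ instead of $M_n$. The factor $a$ is smooth and does not vanish, so it can be absorbed into $\chi$.

Now we write $W=\sum_\omega W^\omega(k)e^{i\omega t}$ with distinct frequencies $\omega$. The series converges absolutely in $C^2_{\mathrm{loc}}$. Fourier inversion in the variable $k^2$ gives
\[
\sum_{\omega>0}\frac{\chi(\sqrt\omega)}{\sqrt\omega}\,W^\omega(\sqrt\omega)=0
\]
for all $\chi$. Thus a locally finite atomic measure on $(0,\infty)$ vanishes, and so does each of its atoms. Since $\MM(\sqrt\omega)=W^\omega(\sqrt\omega)$, we obtain $\MM=0$.

\paragraph{Case HP2.2.} Replacing $T_n$ by suitable multiples and taking a subsequence, we may assume that $T_n\to T>0$ and $\gamma_n\to\gamma$. Then $W(k,t+T)=e^{-i\gamma}W(k,t)$. So $\MM(k)=0$ unless $k^2T+\gamma\in2\pi\ZZ$.

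For such a $k>0$, choose $k^{(n)}\to k$ with $(k^{(n)})^2T_n+\gamma_n\in2\pi\ZZ$. Since $b_n(\cdot,T_n)=e^{-i\gamma_n}b_n(\cdot,0)$, identity \eqref{eq:b} gives
\[
\int_0^{T_n}e^{-i(k^{(n)})^2t}M_n(k^{(n)},t)\,dt=0 .
\]
In the limit we get $a(k)\,T\MM(k)=0$. \qed

\section{The breather near its singularity: proof of Theorem \ref{th:asym}}\label{sec:asym}

\subsection{Location of the singularities}

Let $\kk_\pm=\kk_2\pm\kk_1$. By \eqref{eq:tau} and $c_1\bar c_2<0$,
\begin{equation}\label{eq:tau2}
\tau_0=\frac{2|c_1c_2|}{\kk_+^2}\,e^{-\kk_+x}\big(\Lambda(x)-\cos\Omega t\big),
\end{equation}
where
\[
\Lambda(x)=\lambda_1e^{\kk_+x}+\lambda_2e^{\kk_-x}+\lambda_3e^{-\kk_-x}+\lambda_4e^{-\kk_+x},
\]
all the $\lambda_j$ are positive and $2\sqrt{\lambda_2\lambda_3}=\kk_+^2/(4\kk_1\kk_2)>1$. Thus $\Lambda>1$, $\Lambda''>0$ and $\Lambda\to\infty$ as $|x|\to\infty$.

We define $\sigma(x)>0$ by $\cosh\Omega\sigma(x)=\Lambda(x)$. For real $x$, the zeros of $\tau_0$ are $t=\pm i\sigma(x)$ modulo $2\pi/\Omega$, and they are simple. The function $\sigma$ has a unique minimum point $x_0$. We set $\sigma_0=\sigma(x_0)$.

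\subsection{The local model}

We use the coordinates $z=x-x_0$ and $s=\sigma_0-it$, so that $\pa_s=i\pa_t$. We denote by $\OO_3$ a convergent series in the monomials $z^\alpha s^\beta$ with $\alpha+2\beta\geq3$.

\begin{lemma}\label{lem:local}
There exist $p>0$ and $\Gamma\neq0$ such that
\[
\tau_0=p(z^2+2s)+\OO_3,\qquad \tau_{-1}=p\Gamma(2s-z^2)+\OO_3,\qquad \tau_1|_{z=s=0}=2p/\Gamma .
\]
\end{lemma}

\begin{proof}
Since $\cos\Omega t=\cosh\Omega(\sigma_0-s)$, formula \eqref{eq:tau2} gives $\tau_0=pz^2+p's+\OO_3$ with $p,p'>0$. At $z=s=0$, identities \eqref{eq:bil2} become $\tau_{\pm1}(2p\mp p')=0$. Hence $\tau_{-1}$ vanishes there. By \eqref{eq:bil1},
\[
\tau_1\tau_{-1}=2p(p's-pz^2)+\OO_3 .
\]
The coefficient of $s$ is not zero, so $\tau_1$ does not vanish at $z=s=0$. Therefore $p'=2p$. We define $\Gamma$ by the last formula of the statement, and we divide by $\tau_1$.
\end{proof}

For the Jost solution we use that, locally uniformly in $(z,s)$ as $k\to\infty$,
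\begin{equation}\label{eq:miwa}
(ik)^{-l}\tau_l^{[k]}=\tau_l+\frac{\pa_x\tau_l}{ik}-\frac{\pa_x^2\tau_l+\pa_s\tau_l}{2k^2}+\OO(k^{-3}).
\end{equation}
Indeed, on the monomial $(I,J)$ of \eqref{eq:tau}, $\pa_x$ acts as multiplication by $\alpha=-\sum_I\kk_i-\sum_J\kk_j$, and $\pa_s$ as multiplication by $\beta=\sum_J\kk_j^2-\sum_I\kk_i^2$. On the left-hand side of \eqref{eq:miwa}, this monomial is multiplied by
\[
\prod_I\Big(1-\frac{\kk_i}{ik}\Big)\prod_J\Big(1+\frac{\kk_j}{ik}\Big)^{-1}=\exp\Big(\frac{\alpha}{ik}-\frac{\beta}{2k^2}+\OO(k^{-3})\Big).
\]

We introduce the inner variables $X$, $w$ and $y$ by
\[
z=\frac Xk,\qquad s=\frac{w-X^2/2}{k^2},\qquad y=iX .
\]
By Lemma \ref{lem:local}, $k^2\tau_0\to2pw$. Using also \eqref{eq:jost} and \eqref{eq:miwa}, we get, locally uniformly for $w\neq0$,
\[
\frac{q}{k^2}\to\frac1{\Gamma w},\qquad r\to\Gamma\,\frac{w+y^2}{w},\qquad m_1\to\frac{w-y-1}{w},\qquad ikm_2\to\Gamma\,\frac{w+y^2+y}{w}.
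\]
In particular $k^{-2}\rho\to R$. Hence the function $F=h(\rho)(qm_2^2-rm_1^2)$ satisfies
\begin{equation}\label{eq:Flim}
k^{-2d}F\longrightarrow-\Gamma h_d\,\frac{R^dP}{w^3}.
\end{equation}

\subsection{Evaluation of the integral}

Let $k=k_\ell$. The function $Fe^{-ik^2t}$ is meromorphic in $t$ and has period $2\pi/\Omega$. Moreover
\[
\MM(k)=\frac{\Omega}{2\pi}\int_\RR e^{-ikx}\int_{-\pi/\Omega}^{\pi/\Omega}Fe^{-ik^2t}\,dt\,dx .
\]
The pole $t=-i\sigma(x)$ corresponds to $s_*(z)=\sigma_0-\sigma(x)$. By Lemma \ref{lem:local}, $s_*(z)=-z^2/2+\OO(z^3)$. We fix $\eta>0$ so small that $-1/2\leq s_*(z)\leq-z^2/4$ for $|z|\leq\eta$. Then we fix $\eta'\in(0,1)$ such that $\sigma(x)\geq\sigma_0+2\eta'$ for $|z|\geq\eta$.

For $|z|\geq\eta$, we move the path of integration to $\Im t=-\sigma_0-\eta'$, and no pole is crossed. On this line, $|\tau_0|$ is bounded below by a positive multiple of $e^{-\kk_+x}\Lambda(x)$. By \eqref{eq:tau} and \eqref{eq:jost}, $q$ and $r$ are then $\OO(e^{-\kk_1|x|})$, and $m_1$, $m_2$ are bounded, uniformly in $k\geq1$. So this part of the integral is $\OO(e^{-(\sigma_0+\eta')k^2})$.

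For $|z|\leq\eta$, we move the path to $\Im t=-\sigma_0-1$, where the integral obeys the same bound. Exactly one pole is crossed. Since $dt=i\,ds$ and $e^{-ik^2t}=e^{k^2(s-\sigma_0)}$, we obtain
\begin{equation}\label{eq:Mres}
\MM(k)=\Omega e^{-\sigma_0k^2-ikx_0}\left(\int_{-\eta}^{\eta}e^{-ikz}\Res_{s=s_*(z)}\big(Fe^{k^2s}\big)\,dz+\OO\big(e^{-\eta'k^2}\big)\right).
\end{equation}

We compute the residue on the circle $|s-s_*(z)|=k^{-2}$. On it, $k^2|\tau_0|$ is bounded above and below by positive constants. By Lemma \ref{lem:local}, the functions $k^2\tau_{-1}$, $k\pa_x\tau_{-1}$ and $k\pa_x\tau_0$ are $\OO(1+X^2)$. By \eqref{eq:miwa}, $k^{-2d}F$ is therefore bounded by a fixed polynomial in $|X|$. Moreover $|e^{k^2s}|\leq e^{1-X^2/4}$. Thus dominated convergence applies in the inner variables. By \eqref{eq:Flim}, the integral in \eqref{eq:Mres} equals
\[
-\Gamma h_d\,k^{2d-3}\left(\int_\RR e^{-X^2/2-iX}\Res_{w=0}\frac{e^wR^dP}{w^3}\bigg|_{y=iX}dX+o(1)\right).
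\]
The residue is a polynomial in $y$. The shift $X=Z-i$ shows that the last integral is $\sqrt{2\pi/e}\,I_d$. \qed

\section{Positivity of the constant: proof of Proposition \ref{pr:pos}}\label{sec:pos}

For $d\geq1$ we write
\[
[j,n]_d=\langle y^jw^{-n}R^d\rangle,\qquad A_n=[0,n]_d,\qquad B_n=[1,n]_d,\qquad D_n=[2,n]_d ,
\]
and we omit the index $d$ when it is fixed.

\begin{lemma}\label{lem:signs}
For all $d\geq1$ and $n\geq1$, one has $A_n>B_n\geq0\geq D_n$.
\end{lemma}

\begin{proof}
Put $m=2d+n-1$, and let $[\zeta^d]$ denote the coefficient of $\zeta^d$. Since $(w+y^2)^d=d!\,[\zeta^d]e^{\zeta(w+y^2)}$,
\[
[j,n]=\frac{d!}{m!}\,[\zeta^d]\,(1+\zeta)^m\,\EE\big(y^je^{\zeta y^2}\big),\qquad y=1+iZ .
\]
Let $v=\zeta/(1+2\zeta)$. A Gaussian integration shows that, for $j=0,1,2$, the expectation equals, respectively,
\[
(1-2v)^{1/2}e^v,\qquad(1-2v)^{3/2}e^v,\qquad-2v(1-2v)^{3/2}e^v .
\]
We have $1+\zeta=(1-v)/(1-2v)$. Changing variables in Cauchy's formula, $[\zeta^d]\Phi=[v^d](1-2v)^{d-1}\Phi$ for any analytic germ $\Phi$. Hence
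\begin{equation}\label{eq:gen}
(A_n,B_n,D_n)=\frac{d!}{m!}\,[v^d]\left(\frac{H}{1-2v},\ H,\ -2vH\right),\qquad H=\frac{(1-v)^{2d+n-1}e^v}{(1-2v)^{d+n-3/2}}.
\end{equation}
Now
\[
\log H=(n-1)v+\sum_{l\geq2}\Big(2^l\big(d+n-\tfrac32\big)-(2d+n-1)\Big)\frac{v^l}{l},
\]
and the factor in front of $v^l/l$ is at least $2d+3n-5\geq0$. So $H$ has nonnegative coefficients, and $H(0)=1$. The lemma follows from \eqref{eq:gen}.
\end{proof}

Next we express $I_d$ in terms of these quantities. The residue of a derivative is zero, and $\EE\,Z\Phi(Z)=\EE\,\Phi'(Z)$. Therefore
\begin{equation}\label{eq:parts}
\langle\pa_wF\rangle=-\langle F\rangle,\qquad\langle\pa_yF\rangle=\langle(1-y)F\rangle .
\end{equation}
Take $F=y^jw^{-n}R^d$. We apply \eqref{eq:parts} to $\pa_yF-2y\pa_wF$, noting that $\pa_y-2y\pa_w$ annihilates $w+y^2$. We also apply it to $\pa_y(yF)+2\pa_w(wF)=(j+3-2n-2d)F$. This gives
\begin{align}
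(4d+2n)[j+1,n+1]&=[j+1,n]+[j,n]-j[j-1,n],\label{eq:R1}\\
[j+2,n]&=[j+1,n]-2[j,n-1]+(2d+2n-j-3)[j,n].\label{eq:R2}
\end{align}

Expanding \eqref{eq:Id},
\[
\frac{P}{w^3}=1+\frac{y^2-2y-1}{w}+\frac{-2y^3+y^2+4y+1}{w^2}+\frac{2y^4+4y^3+2y^2}{w^3}.
\]
We eliminate $[4,3]$, $[3,3]$ and $[3,2]$ by means of \eqref{eq:R2}, and we get
\[
I_d=A_0-A_1+2B_1+D_1+A_2-(4d+8)B_2-5D_2+12(d+1)B_3+(4d+10)D_3 .
\]
Relations \eqref{eq:R1} and \eqref{eq:R2} also give
\begin{align*}
4(d+1)B_3&=A_2+B_2,&4(d+1)D_3&=D_2+B_2-A_2,\\
(4d+2)B_2&=A_1+B_1,&D_1&=B_1-2A_0+(2d-1)A_1 .
\end{align*}
Substituting them,
\[
I_d=(2d-3)A_1-A_0+2B_1+3A_2-2B_2-4D_2+6D_3 .
\]
Let $\vartheta=3/(2d+2)<1$, so that $6D_3=\vartheta(D_2+B_2-A_2)$. Then
\begin{equation}\label{eq:final}
I_d=(d-3)A_1+(dA_1-A_0)+2B_1+A_2+(2-\vartheta)(A_2-B_2)-(4-\vartheta)D_2 .
\end{equation}
Finally, $-\pa_wR=R/w+y^2/w^3$. So, by \eqref{eq:parts} and Lemma \ref{lem:signs},
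\[
dA_1-A_0=-d\,[2,3]_{d-1}\geq0\qquad\text{for }d\geq2.
\]

If $d\geq3$, every term in \eqref{eq:final} is nonnegative and $A_2>0$. If $d=2$, formula \eqref{eq:gen} gives
\[
A_1=\tfrac5{12},\quad B_1=\tfrac1{12},\quad A_2=\tfrac3{20},\quad B_2=\tfrac1{20},\quad D_2=-\tfrac1{30},\quad[2,3]_1=-\tfrac1{12},
\]
and therefore $I_2=1/3$. \qed

\section{More solitons: proof of Proposition \ref{pr:many}}\label{sec:many}

By \eqref{eq:ZS}, $(qm_2^2-rm_1^2)e^{-ikx}=\pa_x(m_1m_2e^{-ikx})$. Thus the constant term of $h$ does not contribute to $W$, and we assume that $h(0)=0$. The integrand in \eqref{eq:W} extends analytically to a complex neighborhood of any given $(|c_1|,\dots,|c_N|)$, with uniform exponential decay in $x$. So $W_{\mathbf n}(k)$ is real-analytic.

For $N=2$, the statement follows from Theorem \ref{th:asym} and Proposition \ref{pr:pos}. We keep the same $\ell$ and argue by induction. It suffices to see that, for $N\geq3$ and $|c_N|\to0$, $W_{\mathbf n}(k_\ell)$ tends to the corresponding coefficient of the bound state formed by the first $N-1$ solitons.

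Let $x_N=\kk_N^{-1}\log|c_N|\to-\infty$. The following limits are uniform in $\theta$ and locally uniform in $x$. By \eqref{eq:tau}, $(q,m_1,m_2)(x)$ tends to the same triple for the first $N-1$ solitons. At the point $x_N+x$, all the $e_j$ with $j<N$ tend to infinity. The dominant monomials in \eqref{eq:tau} are then those in which both $I$ and $J$ contain $\{1,\dots,N-1\}$. Hence $(q,m_1,m_2)(x_N+x)$ has a limit which depends on no angle other than $\theta_N$, and whose first component is a soliton with parameter $\kk_N$.

The masses of the two limits add up to the mass of $q$. So the mass outside large fixed neighborhoods of $0$ and $x_N$ is as small as we wish. Since $|m_1|^2+|m_2|^2=1$, the integrand in \eqref{eq:W} is $\OO(\rho)$, and this outer region is negligible. The contribution of the neighborhood of $x_N$ is asymptotically independent of $\theta_2$, so its $\mathbf n$-th Fourier coefficient tends to zero. Only the neighborhood of $0$ remains. \qed

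\section{Localized solutions: proof of Propositions \ref{pr:limit} and \ref{pr:one}}\label{sec:small}

\subsection{A technical lemma}

\begin{lemma}\label{lem:strip}
Let $c>0$, and let $v\in C(\RR;L^2)$ solve $iv_t+v_{xx}-\omega(t)v=S$, with $\omega$ real and bounded. Assume that
\[
\sup_t\|e^{2c|x|}v\|_{L^1}<\infty,\qquad\sup_t\|e^{2c|x|}S\|_{L^1}\leq A .
\]
Then $|\wh v(k,t)|\leq CA/(1+|k|)$ for $|\Im k|\leq c$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
For $|\Im k|<2c$, the Fourier transform $\wh v(k,\cdot)$ is a bounded solution of $i\wh v_t=(k^2+\omega)\wh v+\wh S$. Integrating from $t=+\infty$ or from $t=-\infty$, according to the sign of $\Im k^2$, we get
\[
|\wh v(k,t)|\leq\frac{A}{2|\Re k|\,|\Im k|}.
\]
The function $\log|\wh v(\cdot,t)|$ is subharmonic, and $\log|\Re k|$ and $\log|\Im k|$ are locally integrable. The mean value inequality on discs of radius $c$ gives the result.
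\end{proof}

By Plancherel's theorem, the conclusion implies that $\|e^{c|x|}v\|_{L^2}+\|v\|_{H^{1/4}}\leq CA$. So $v(\cdot,t)/A$ stays in a fixed compact subset of $L^1\cap L^2$.

\subsection{Proof of Proposition \ref{pr:limit}}

We apply Lemma \ref{lem:strip} to $q_n$, with $\omega=0$ and with the nonlinear terms as the source. It follows that all the $q_n(\cdot,t)$ lie in a compact subset of $L^1\cap L^2$. We take a subsequence such that $q_n(\cdot,t_n)$ converges. By Gronwall's lemma, $q_n(\cdot,\cdot+t_n)$ converges to a bounded solution $q\in C(\RR;L^2)$ of the cubic equation, which satisfies \eqref{eq:norm}.

Passing to the limit in \eqref{eq:b}, $b(k,t)=e^{ik^2t}b(k,0)$. Since $\pa_kb$ is bounded uniformly in $t$, we must have $b=0$. Thus $q(\cdot,0)$ is reflectionless and $a$ is a finite Blaschke product. By uniqueness of bounded $L^2$ solutions, $q$ is the corresponding multi-soliton solution \cite{ZS,FT}.

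At a zero $k_*$ of $a$ one has $\phi=\beta\psi^*$ with $\beta\neq0$, and $\beta(t)=\beta(0)e^{ik_*^2t}$. If the zero is multiple, one also has $\pa_k\phi=\beta\pa_k\psi^*+\beta'\psi^*$ at $k_*$, and $\beta'/\beta$ grows like $2ik_*t$. On the other hand, $\beta$, $1/\beta$ and $\beta'$ are continuous on the closure of the orbit of $q$ in $L^1$, which is compact. So they are bounded. Therefore the zeros of $a$ are imaginary and simple, and $q$ is a bound state. \qed

\subsection{Proof of Proposition \ref{pr:one}}

Let $\kk=1/2$ and $Q=\kk\sech\kk x$. The one-solitons compatible with \eqref{eq:norm} are the functions $e^{i\theta}Q$. Let $\mathcal B$ be the set of limit points of all the sequences $q_n(\cdot,t_n)$. It is a compact set of bound states, and the distance from $q_n(\cdot,t)$ to $\mathcal B$ tends to zero uniformly in $t$. By Rouch\'e's theorem, $N$ is locally constant on $\mathcal B$. By continuity in $t$, the distance from $q_n(\cdot,t)$ to the circle $\{e^{i\theta}Q\}$ tends to zero uniformly in $t$.

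We write equation \eqref{eq:pert} as $iq_t+q_{xx}+F_n(q)=0$. For large $n$, elementary phase plane analysis gives an even positive solution $Q_n$ of $Q_n''-\omega_nQ_n+F_n(Q_n)=0$ with mass one, such that $\omega_n\to\kk^2$, $Q_n\to Q$ and $Q_n\leq Ce^{-\kk|x|/2}$. We set
\[
\theta(t)=\arg\int q_nQ_n\,dx,\qquad v=e^{-i\theta}q_n-Q_n,\qquad\eps_n=\sup_t\|v\|_{L^2}\to0 .
\]
Then
\begin{equation}\label{eq:v}
iv_t+v_{xx}-\theta'v=(\theta'-\omega_n)Q_n-\big(F_n(Q_n+v)-F_n(Q_n)\big).
\end{equation}
The choice of $\theta$ and \eqref{eq:norm} give
\begin{equation}\label{eq:orth}
\Im\!\int vQ_n=0,\qquad2\Re\!\int vQ_n=-\int|v|^2,\qquad2\Re\!\int xvQ_n=-\int x|v|^2 .
\end{equation}
If $\eps_n=0$, then $\theta'=\omega_n$ and $q_n$ is a solitary wave. So we assume that $\eps_n>0$ along a subsequence, and we look for a contradiction.

We multiply \eqref{eq:v} by $Q_n$, integrate and take real parts. This gives $\theta'-\omega_n=\OO(\eps_n)$. Moreover
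\[
|F_n(Q_n+v)-F_n(Q_n)|\leq C(|q_n|^2+Q_n^2)|v| .
\]
So Lemma \ref{lem:strip} applies to \eqref{eq:v}, with a small fixed $c$ and $A=C\eps_n$. Choose $t_n$ with $\|v(\cdot,t_n)\|_{L^2}\geq\eps_n/2$. The functions $v(\cdot,\cdot+t_n)/\eps_n$ take values in a compact subset of $L^2$, and their time derivatives are bounded in $H^{-2}$. Hence a subsequence converges in $C_{\mathrm{loc}}(\RR;L^2)$ to some $V_1+iV_2\neq0$, with $V_j$ real and $\sup_t\|e^{c|x|}V_j\|_{L^2}<\infty$.

Let
\[
L_0=-\pa_x^2+\kk^2,\qquad L_+=L_0-6Q^2,\qquad L_-=L_0-2Q^2 .
\]
By \eqref{eq:v} and \eqref{eq:orth}, for some bounded function $\lambda(t)$,
\begin{gather}
\pa_tV_1=L_-V_2,\qquad\pa_tV_2=-L_+V_1-\lambda(t)Q,\notag\\
\int V_2Q=\int V_1Q=\int xV_1Q=0 .\label{eq:orth2}
\end{gather}

The operator $D=\pa_x+\kk\tanh\kk x$ satisfies $DQ=0$ and $\ker D^2=\mathrm{span}\{Q,xQ\}$. It also satisfies the identity \cite{CGNT,M1}
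\[
D^2L_+L_-=L_0^2D^2,
\]
which follows from $L_-=D^*D$, $L_0=DD^*$ and $DL_+D^*=D^*L_0D$. Thus $Y=D^2V_2$ verifies $Y_t=-D^2L_+V_1$ and $Y_{tt}=-L_0^2Y$. Its Fourier transform is analytic in $|\Im k|<c$, is bounded in $t$, and solves $\wh Y_{tt}=-(k^2+\kk^2)^2\wh Y$. This equation has no nonzero bounded solution if $\Im k^2\neq0$. Hence $Y=0$.

It follows that $L_+V_1\in\mathrm{span}\{Q,xQ\}$. Since $L_+Q'=0$, pairing with $Q'$ shows that $L_+V_1$ is a multiple of $Q$. We have $L_+(Q+xQ')=-2\kk^2Q$, and the kernel of $L_+$ in $L^2$ is spanned by $Q'$. Therefore $V_1\in\mathrm{span}\{Q+xQ',Q'\}$, and \eqref{eq:orth2} forces $V_1=0$. Then $L_-V_2=0$, so $V_2$ is a multiple of $Q$, and \eqref{eq:orth2} gives $V_2=0$. This is the desired contradiction. \qed

\end{document}
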